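\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}

\begin{document}

\title[A short proof of the Lee--Schiffler formula]{A short proof of the Lee--Schiffler formula for rank 2 cluster variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $r\geq 2$ and let $x_{n+1}=(x_n^r+1)/x_{n-1}$. Lee and Schiffler expressed $x_n$ in terms of $x_1$ and $x_2$ as a sum over collections of colored subpaths of a Dyck path. We give a short, self-contained proof of their formula. We cut the path in two repeatedly and show that the sum attached to each piece has the form $(x_m^j+x_{m-2}^{r-j})/x_{m-1}$. The induction step is one application of the recursion for $x_n$.
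\end{abstract}

\maketitle

\textbf{Keywords :} Cluster algebras, Dyck paths, Christoffel words.

\section{Introduction}

Given an integer $r\geq 2$ and indeterminates $x_1,x_2$, the exchange relation
\begin{equation}\label{exchange}
x_{n+1}x_{n-1}=x_n^r+1\qquad(n\in\mathbb{Z})
\end{equation}
determines a sequence of rational functions $x_n$. They are the cluster variables of a skew-symmetric cluster algebra of rank 2. By a theorem of Fomin and Zelevinsky \cite{FZ} they are Laurent polynomials in $x_1$ and $x_2$, and Nakajima \cite{N} and Qin \cite{Q} showed by geometric methods that the coefficients are nonnegative. Lee and Schiffler \cite{LS} then found a set that these coefficients count. Its elements are collections of blue, green and red subpaths of a maximal Dyck path.

The main combinatorial approaches to these expansions are the following.
\begin{itemize}
\item The proof in \cite{LS} applies the automorphism $(x_1,x_2)\mapsto(x_2,x_3)$ to a sum over a larger set, and evaluates the result with generalized binomial coefficients. The surplus terms are filtered by their green subpaths and removed in a simultaneous induction on two lemmas, one of which is given with a sketch of proof. The non-commutative versions of Lee and Schiffler \cite{LS2} and of Rupel \cite{R1} follow the same plan.
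\item Lee, Li and Zelevinsky \cite{LLZ} obtained a second formula, in terms of compatible pairs, as part of their theory of greedy elements. Burcroff \cite{B} simplified the coloring rules of \cite{LS} and proved Lin's conjecture that a certain map between the two models is a bijection.
\item Rupel \cite{R2} extended the compatible pair formula to non-commutative generalized cluster variables. Rupel and Weist \cite{RW} matched compatible pairs with the cells of quiver Grassmannians.
\end{itemize}

In this paper we prove the formula of \cite{LS}, in its original form, by one induction in which no change of variables is made. The Dyck path is cut in two, the two parts are cut again, and so on. Each resulting piece has a type $(m,j)$, and we show that the sum attached to it is
\begin{equation}\label{closed}
z_{m,j}=\frac{x_m^{\,j}+x_{m-2}^{\,r-j}}{x_{m-1}}.
\end{equation}
The whole path has type $(n-1,r)$, and $z_{n-1,r}=x_n$. When two pieces are joined, exactly one new pattern is forbidden, and excluding it gives the recursion
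\[
z_{m,j+1}=x_m\,z_{m,j}-x_{m-1}^{\,r-1}x_{m-2}^{\,r-1-j},
\]
which is \eqref{exchange} in another form. No outside result is used, not even the Laurent phenomenon.

Several ingredients are due to others. Our cut is the standard factorization of a Christoffel word, see \cite{BLRS}, and the recursive shape of the path is \cite[Lemma 3]{R1}. The substitution $\sigma$, the functions $h_k$ and the determination of the colors appear in \cite{B}. Treating red subpaths like green ones goes back to \cite{R1,B}. The splitting of the path in front of a forbidden pattern into shorter Dyck paths is taken from \cite[Section 3]{LS}, and the weight of such a pattern is also computed in \cite{R1}. The closest precedents for joining smaller paths and discarding the bad configurations are \cite{R2} and \cite{RW}; our pieces play the role of the truncated preprojective representations of \cite{RW}. What we add is the use of \eqref{closed} as the induction hypothesis. It replaces the change of variables, the binomial identities and the filtration.

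\section{Main Result}

We recall the definitions of \cite{LS}. Throughout, $r\geq 2$ and $n\geq 4$ are fixed. Define $c_k$ for $k\geq 0$ by
\[
c_0=-1,\qquad c_1=0,\qquad c_{k+1}=rc_k-c_{k-1}.
\]
Then $c_2=1$, $c_3=r$, and the sequence is strictly increasing.

\begin{defn}
The \emph{diagonal} is the segment from $(0,0)$ to $(c_{n-1}-c_{n-2},c_{n-2})$, and $s$ is its slope. Among the lattice paths with unit east and north steps that join these two points and stay weakly below the diagonal, the highest is the \emph{maximal Dyck path} $\cD_n$. Its edges are $\alpha_1,\dots,\alpha_{c_{n-1}}$, in this order. Put $v_0=(0,0)$, and let $v_i$ be the upper end of the $i$-th vertical edge, for $1\leq i\leq c_{n-2}$. For $i<t$, write $s_{i,t}\in\mathbb{Q}\cup\{\infty\}$ for the slope of the segment from $v_i$ to $v_t$.
\end{defn}

\begin{defn}\label{colors}
For $0\leq i<k\leq c_{n-2}$, the \emph{colored subpath} $\alpha(i,k)$ is defined as follows. If $s_{i,t}\leq s$ whenever $i<t\leq k$, it runs from $v_i$ to $v_k$ and is \emph{blue}. Otherwise, let $t>i$ be minimal with $s_{i,t}>s$.
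\begin{itemize}
\item If $t-i=c_m-wc_{m-1}$ with $3\leq m\leq n-2$ and $1\leq w\leq r-2$, then $\alpha(i,k)$ runs from $v_i$ to $v_k$ and is \emph{$(m,w)$-green}.
\item If not, then $\alpha(i,k)$ runs from the vertex of $\cD_n$ just before $v_i$ to $v_k$ and is \emph{red}.
\end{itemize}
\end{defn}

In the green case we have $c_{m-1}<c_m-wc_{m-1}<c_m$. Hence $t-i$ determines $(m,w)$, and $t-i\geq 2$.

\begin{defn}\label{family}
Let $\cF(\cD_n)$ consist of all sets $\beta$ of colored subpaths and single edges of $\cD_n$ such that
\begin{enumerate}
\item distinct members of $\beta$ share no edge;
\item if $\alpha(i,k),\alpha(i',k')\in\beta$, then $i\neq k'$ and $i'\neq k$;
\item if $\alpha(i,k)\in\beta$ is $(m,w)$-green, then some member of $\beta$ contains one of the $c_{m-1}-wc_{m-2}$ edges immediately preceding $v_i$.
\end{enumerate}
Let $|\beta|_1$ be the sum of $k-i$ over all $\alpha(i,k)\in\beta$, and let $|\beta|_2$ be the number of edges covered by $\beta$.
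\end{defn}

\begin{thm}[{Lee and Schiffler \cite[Theorem 9]{LS}}]\label{main}
For all $r\geq 2$ and $n\geq 4$,
\begin{equation}\label{main1}
x_n=x_1^{-c_{n-1}}x_2^{-c_{n-2}}\sum_{\beta\in\cF(\cD_n)}x_1^{r|\beta|_1}x_2^{r(c_{n-1}-|\beta|_2)}
\end{equation}
and
\begin{equation}\label{main2}
x_{3-n}=x_2^{-c_{n-1}}x_1^{-c_{n-2}}\sum_{\beta\in\cF(\cD_n)}x_2^{r|\beta|_1}x_1^{r(c_{n-1}-|\beta|_2)}.
\end{equation}
\end{thm}

\begin{exmp}\label{example}
For $r=3$ and $n=5$ the path is the following.
\begin{center}
\setlength{\unitlength}{1pt}
\begin{picture}(190,112)(-20,-10)
\multiput(0,0)(30,0){6}{\line(0,1){90}}
\multiput(0,0)(0,30){4}{\line(1,0){150}}
\put(0,0){\line(5,3){150}}
\put(0,0){\circle*{6}}\put(60,30){\circle*{6}}
\put(120,60){\circle*{6}}\put(150,90){\circle*{6}}
\put(-16,-3){$v_0$}\put(64,19){$v_1$}\put(124,49){$v_2$}\put(156,88){$v_3$}
\linethickness{2.5pt}
\put(0,0){\line(1,0){60}}\put(60,0){\line(0,1){30}}
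\put(60,30){\line(1,0){60}}\put(120,30){\line(0,1){30}}
\put(120,60){\line(1,0){30}}\put(150,60){\line(0,1){30}}
\end{picture}
\end{center}
Here $\alpha(1,3)$ is $(3,1)$-green, $\alpha(2,3)$ is red, and the other four colored subpaths are blue. Grouping the terms of \eqref{main1} by $|\beta|_1$ gives
\[
x_1^8x_2^3\,x_5=(1+x_2^3)^8+3x_1^3(1+x_2^3)^5+3x_1^6(1+x_2^3)^2+x_1^9 .
\]
\end{exmp}

\section{Proofs}

We state three lemmas, deduce the theorem from them, and then prove them.

We spell a path as a word, with $a$ for an east step and $b$ for a north step. For a word or path $u$, let $|u|$ be its length and $|u|_b$ its number of north steps. Let $\sigma$ be the substitution
\[
\sigma(a)=a^{r-1}b,\qquad \sigma(b)=a^{r-2}b .
\]
For $m\geq 3$ and $1\leq j\leq r$, put
\[
U_m=\sigma^{m-3}(a),\qquad W_{m,j}=\sigma^{m-3}(a^{j-1}b).
\]
For $1\leq j\leq r-1$ we have
\begin{gather}
W_{m,r}=U_{m+1},\qquad W_{m,r-1}=W_{m+1,1},\qquad W_{m,j+1}=U_mW_{m,j},\label{words}\\
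U_m=U_{m-1}^{\,r-1}\,U_{m-2}^{\,r-1-j}\,W_{m-2,j}\qquad(m\geq 5).\label{suffix}
\end{gather}
Indeed, \eqref{words} is immediate for $m=3$, as is \eqref{suffix} for $m=5$, and the other cases follow by applying $\sigma$. Since $|\sigma(u)|_b=|u|$ and $|\sigma(u)|=r|u|-|u|_b$, induction on $m$ gives
\begin{equation}\label{lengths}
|W_{m,j}|=jc_{m-1}-c_{m-2},\qquad |W_{m,j}|_b=jc_{m-2}-c_{m-3}\qquad(1\leq j\leq r).
\end{equation}
The \emph{slope} of a path is the slope of the segment joining its endpoints.

\begin{lem}\label{slopes}
\textup{(a)} The word of $\cD_n$ is $U_n$.

\textup{(b)} Let $3\leq m\leq n-1$ and $1\leq j\leq r-1$. Then $W_{m,j}$ has slope greater than $s$, and each of its nonempty proper prefixes has slope at most $s$.
\end{lem}

The subpath $B_i$ from $v_{i-1}$ to $v_i$ is called the $i$-th \emph{block} of $\cD_n$.

\begin{defn}\label{pieces}
The \emph{pieces} of $\cD_n$ are subpaths defined recursively, in such a way that a piece of \emph{type} $(m,j)$ has word $W_{m,j}$. The whole path is a piece of type $(n-1,r)$. A piece of type $(m,j+1)$, with $m\geq 4$ and $1\leq j\leq r-1$, is \emph{cut} according to \eqref{words} into a left piece of type $(m-1,r)$ and a right piece of type $(m,j)$. For $m\geq 4$, the type $(m,1)$ is identified with the type $(m-1,r-1)$, which has the same word.
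\end{defn}

The cutting stops at the types $(3,r)$ and $(3,r-1)$, that is, at the blocks. So each $v_i$ with $0<i<c_{n-2}$ is the cut point of exactly one piece, say of type $(m,j+1)$. Let $R_i$ be the right piece of this cut, and let $Q_i$ consist of the last $jc_{m-3}-c_{m-4}$ edges of the left piece. By \eqref{suffix} and \eqref{lengths},
\begin{equation}\label{window}
\text{$Q_i$ has word $b$ if $m=4$, and word $W_{m-2,j}$ if $m\geq 5$.}
\end{equation}
If $v_i$ is an interior vertex of a piece $P$, then the piece cut at $v_i$ lies in $P$, and hence so do $Q_i$ and $R_i$.

\begin{defn}
A \emph{marking} of a piece $P$ declares each edge of $P$ to be \emph{empty}, \emph{single} or \emph{full}, so that the full edges form a union of blocks. It \emph{fails} at an interior vertex $v_i$ of $P$ if all edges of $Q_i$ are empty and all edges of $R_i$ are full. It is \emph{admissible} if it fails nowhere. Its \emph{weight} is
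\[
x_1^{-|P|}\,x_2^{-|P|_b}\,(x_1^r)^{\#\{\text{full blocks}\}}\,(x_2^r)^{\#\{\text{empty edges}\}} .
\]
Let $Z(P)$ be the sum of the weights of the admissible markings of $P$.
\end{defn}

\begin{lem}\label{dictionary}
The right hand side of \eqref{main1} equals $Z(\cD_n)$.
\end{lem}

\begin{lem}\label{key}
If $P$ is a piece of type $(m,j)$, then $Z(P)=z_{m,j}$, as defined in \eqref{closed}.
\end{lem}

\begin{proof}[Proof of Theorem~\ref{main}]
By Lemma~\ref{key}, $Z(\cD_n)=(x_{n-1}^r+1)/x_{n-2}=x_n$. With Lemma~\ref{dictionary} this gives \eqref{main1}. Interchanging $x_1$ and $x_2$ sends $x_n$ to $x_{3-n}$, by the symmetry of \eqref{exchange}, and \eqref{main2} follows.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{key}]
By \eqref{exchange},
\[
z_{m,r}=x_{m+1},\qquad z_{m,r-1}=\frac{x_m^r+x_{m-1}^r+1}{x_{m-1}x_m}=z_{m+1,1}.
\]
In particular, the statement respects the identification of types. We use induction on the number of blocks of $P$. If $P$ is a block, of type $(3,j)$, then every marking is admissible, and
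\[
Z(P)=x_1^{-j}x_2^{-1}\big((1+x_2^r)^j+x_1^r\big)=(x_3^j+x_1^{r-j})/x_2=z_{3,j}.
\]

Now let $P$ have type $(m,j+1)$ and be cut at $v_i$ into $L$ and $R_i$. Admissible markings of $L$ and of $R_i$ combine to a marking of $P$ that can fail only at $v_i$. By induction, therefore,
\[
Z(P)=Z(L)Z(R_i)-V=x_mz_{m,j}-V,
\]
where $V$ is the total weight of the markings of $P$ that fail at $v_i$ and nowhere else. We claim that
\begin{equation}\label{bad}
V=x_{m-1}^{\,r-1}\,x_{m-2}^{\,r-1-j}.
\end{equation}

In such a marking $Q_i$ is empty and $R_i$ is full. These two subpaths contribute the factor $x_1^{rd-\ell-p}x_2^{rp-d-q}$ to the weight, where
\[
\ell=|R_i|,\qquad d=|R_i|_b,\qquad p=|Q_i|,\qquad q=|Q_i|_b .
\]
The numbers $e_k=jc_k-c_{k-1}$ satisfy $e_{k+1}+e_{k-1}=re_k$, and $(\ell,d,p)=(e_{m-1},e_{m-2},e_{m-3})$. So the exponent of $x_1$ is $0$. If $m\geq 5$, then $q=e_{m-4}$ and the factor is $1$. If $m=4$, then $(d,p,q)=(j,1,1)$ and the factor is $x_2^{r-1-j}$.

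The rest of $P$ is the part of $L$ before $Q_i$. By \eqref{suffix} and \eqref{window}, its word is
\[
U_{m-1}^{\,r-1}U_{m-2}^{\,r-1-j}\quad\text{if }m\geq 5,\qquad U_3^{\,r-1}\quad\text{if }m=4.
\]
Each factor $U_k$ with $k\geq 4$ is a piece of type $(k-1,r)$: these factors are split off one after another when we cut $L$, then its right piece, and so on. The right piece of each of these cuts contains the last edge of $L$, which is empty, so no failure occurs at their cut points. None occurs at an interior vertex of $Q_i$ or of $R_i$ either, since a failure needs an empty edge before the vertex and a full edge after it. The factors $U_3=a$, which occur only for $m\leq 5$, are edges of the last block of $L$. This block is not full, so each of them is either empty or single.

Hence the factors are marked independently of each other. A factor $U_3$ contributes $(x_2^r+1)/x_1=x_3$. A factor $U_k$ with $k\geq 4$ carries an arbitrary admissible marking, and contributes $z_{k-1,r}=x_k$ by induction. This proves \eqref{bad}, both for $m\geq 5$ and for $m=4$. Finally, by \eqref{exchange},
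\[
Z(P)=x_mz_{m,j}-V=\frac{x_m^{\,j+1}+x_{m-2}^{\,r-1-j}\,(x_mx_{m-2}-x_{m-1}^r)}{x_{m-1}}=z_{m,j+1}.\qedhere
\]
\end{proof}

\begin{exmp}
In Example~\ref{example}, the word $aab\,aab\,ab$ is cut at $v_1$, and then $R_1=aab\,ab$ is cut at $v_2$. We have $Q_1=\alpha_3$, $Q_2=\alpha_6$ and $R_2=ab$, and the induction reads
\begin{align*}
Z(R_2)&=(x_3^2+x_1)/x_2=(x_4+x_2^2)/x_3,\\
Z(R_1)&=x_4Z(R_2)-x_3^2x_2=(x_4^2+x_2)/x_3,\\
Z(\cD_5)&=x_4Z(R_1)-x_3^2=(x_4^3+1)/x_3=x_5.
\end{align*}
\end{exmp}

The two remaining proofs translate the definitions of Section 2 into words and markings.

\begin{proof}[Proof of Lemma~\ref{slopes}]
For $k\geq 3$ put $h_k(u)=c_{k-1}|u|_b-c_{k-2}|u|$. This function is additive, with $h_k(a)\leq 0$ and $h_k(b)=c_{k-1}-c_{k-2}$. A nonempty word $u$ has slope greater than $s$ if and only if $h_n(u)>0$. The formulas for $|\sigma(u)|$ and $|\sigma(u)|_b$ give
\[
h_{k+1}(\sigma(u))=h_k(u).
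\]
If $u$ is a proper prefix of a word $\sigma(y)$, then there are consecutive prefixes $y',y''$ of $y$ such that $u=\sigma(y')a^f$ and $\sigma(y'')=ua^gb$ for some $f,g\geq 0$. Hence
\begin{equation}\label{sandwich}
h_k(y'')-(c_k-c_{k-1})\leq h_{k+1}(u)\leq h_k(y').
\end{equation}

(a) We have $h_k(U_k)=h_3(a)=0$. By \eqref{sandwich} and induction on $k$, starting from $U_3=a$, every prefix $u$ of $U_k$ satisfies $-c_{k-1}<h_k(u)\leq 0$. For $k=n$ this says that $|u|_b=\lfloor |u|\,c_{n-2}/c_{n-1}\rfloor$. So after any number of steps the path $U_n$ is as high as the diagonal allows. It has $c_{n-1}$ steps by \eqref{lengths}, so it is $\cD_n$.

(b) Put $k=n-m+3\geq 4$. The proper prefixes of $a^{j-1}b$ have $h_k\leq 0$. Applying the right inequality of \eqref{sandwich} $m-3$ times, we see that the proper prefixes of $W_{m,j}$ have $h_n\leq 0$. Moreover, since $j\leq r-1$,
\[
h_n(W_{m,j})=h_k(a^{j-1}b)=c_{k-1}-jc_{k-2}\geq c_{k-2}-c_{k-3}>0.\qedhere
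\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{dictionary}]
We first find the colors. Every $\alpha(0,k)$ is blue. For $i>0$, let $v_i$ be the cut point of a piece of type $(m,j+1)$, and let $R_i$ end at $v_t$. By Lemma~\ref{slopes}(b), $t$ is the least index greater than $i$ with $s_{i,t}>s$. Thus $\alpha(i,k)$ is blue if and only if $k<t$. With $\mu=m-1$ and $w=r-j$, we have $3\leq\mu\leq n-2$, $1\leq w\leq r-1$, and by \eqref{lengths} and the definition of $Q_i$,
\[
t-i=c_\mu-wc_{\mu-1},\qquad |Q_i|=c_{\mu-1}-wc_{\mu-2}.
\]
If $w=r-1$ and $\mu>3$, replacing $(\mu,w)$ by $(\mu-1,1)$ changes neither right hand side. After doing this as often as possible, we are in one of two cases.
\begin{itemize}
\item $w\leq r-2$. For $k\geq t$ the subpath $\alpha(i,k)$ is $(\mu,w)$-green, and $Q_i$ consists of the edges named in Definition~\ref{family}(3).
\item $(\mu,w)=(3,r-1)$, so that $t-i=|Q_i|=1$. Every $\alpha(i,k)$ is red, and $Q_i$ is its first edge.
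\end{itemize}

Given $\beta\in\cF(\cD_n)$, mark the blocks $B_{i+1},\dots,B_k$ as full for each $\alpha(i,k)\in\beta$. Mark the other edges covered by $\beta$ as single, and the rest as empty. By conditions (1) and (2), the colored subpaths in $\beta$ correspond to the maximal runs of full blocks. A failure at $v_i$ would require such a run to start at $v_i$ and contain $R_i$, so $\beta$ would contain a red or green $\alpha(i,k)$. But then $Q_i$ has an edge that is not empty: the first edge of $\alpha(i,k)$ in the red case, and the edge given by condition (3) in the green case. So the marking is admissible.

Conversely, given an admissible marking, take $\alpha(i,k)$ for each maximal run $B_{i+1},\dots,B_k$ of full blocks. If $\alpha(i,k)$ is red, its first edge $Q_i$ is not empty by admissibility and not full by maximality, so it is single. Add all the single edges that are not first edges of these red subpaths. The resulting set satisfies (1) and (2), and it satisfies (3) by admissibility.

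The two constructions are inverse to each other. The marking of $\beta$ has $|\beta|_1$ full blocks and $c_{n-1}-|\beta|_2$ empty edges, so its weight is the term of $\beta$ in \eqref{main1}.
\end{proof}

\end{document}
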